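\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Local well-posedness for the kinetic wave equation\\ from one radial inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two local well-posedness theorems of Germain, Ionescu and Tran for the space-homogeneous 4-wave kinetic equation, in $L^\infty_s$, $s>2$, and in $L^2_s$, $s>1/2$. Both follow from one elementary inequality for radial functions. No doubling condition on the dispersion relation is needed. We also settle the continuity of the collision integral, which the first theorem requires. It always holds away from the origin. At the origin it holds if and only if a nondegeneracy condition is met, as it is in the standard examples.
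\end{abstract}

{\bf Keywords:} wave turbulence, wave kinetic equation, radial symmetrization, Schur's test

{\bf MSC:} 35Q20; 35Q55; 35A01; 45G10

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Weak turbulence}

In a large system of weakly interacting waves, the mean square amplitudes are expected to evolve through resonant interactions alone. The resulting kinetic equations are used for water waves, plasmas, nonlinear optics and quantum fluids; see \cite{ZLF,Naz}. For the cubic Schr\"odinger equation, this description was justified by Deng and Hani \cite{DH}.

\subsection{The kinetic wave equation}

We study the equation $\partial_tf=\Q[f]$ for a real function $f(t,p)$, $p\in\R^3$, where
\begin{equation}\label{Q}
\begin{split}
\Q[f](p)=\int_{\R^9}&\delta(p+p_1-p_2-p_3)\,\delta(\omega+\omega_1-\omega_2-\omega_3)\\
&\times\big[f_2f_3(f_1+f)-ff_1(f_2+f_3)\big]\,dp_1\,dp_2\,dp_3 .
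\end{split}
\end{equation}
Here $\omega=\omega(p)$ is the dispersion relation, and a subscript $j\in\{1,2,3\}$ on $f$ or $\omega$ means evaluation at $p_j$. When $\omega(p)=|p|^2$, the equation is invariant under $f\mapsto\lambda^2f(t,\lambda p)$. The critical decay is then $|p|^{-2}$, which corresponds to a weight of order $2$ in $L^\infty$ and of order $1/2$ in $L^2$.

\subsection{The dispersion relation}

The following hypothesis is in force throughout.

\begin{assumption}\label{A}
We have $\omega(p)=\Omega(|p|)$, where $\Omega\in C^1([0,\infty))$, $\Omega(0)=0$, and there is $c_1>0$ such that $\Omega'(a)\ge c_1a$ for all $a\geq 0$.
\end{assumption}

This is \cite[Assumption 1.1]{GIT} without the doubling condition $2\Omega(a)\le\Omega(c_2a)$. After subtraction of a constant, it covers the Schr\"odinger, Bogoliubov and Bohm--Pines laws considered there. One further object, which records the collinear resonances at $p=0$, enters the discussion of continuity:
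\[
Z:=\{(a,b)\in(0,\infty)^2:\ \Omega(a+b)=\Omega(a)+\Omega(b)\}.
\]
The set $Z$ is empty if $\Omega$ is strictly convex. Its Lebesgue measure $|Z|$ is zero if $\Omega$ is real-analytic on $(0,\infty)$, since otherwise $\Omega$ would be additive, hence linear. In particular $|Z|=0$ for all the laws just named.

\subsection{Earlier results and the present proof}\label{Earlier}

Escobedo and Vel\'azquez \cite{EV} developed the theory of radial solutions for $\omega(p)=|p|^2$. The theorems reproved here, which need no symmetry of $f$, are due to Germain, Ionescu and Tran \cite{GIT}. They estimate the three parts of $\Q$ separately, using a parameterization of the resonant surfaces in $L^\infty_s$, and Strichartz and $TT^*$ estimates in $L^2_s$. For $\omega(p)=|p|^2$, Ampatzoglou and L\'eger \cite{AL} gave a proof without Fourier analysis in weighted $L^r$, $2\le r\le\infty$. It rests on Bobylev variables and a collection of angular averaging estimates. Sharp thresholds for equations with growing kernels are found in \cite{AL2,Zhu}.

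We reduce both theorems to a single inequality, Lemma \ref{Radial}, which bounds the resonant integral of a product of two radial functions. Applied to $\jb{p}^{-s}$, it gives the $L^\infty_s$ bounds. Applied to spherical means centered at the output point, it gives the $L^2_s$ bounds for the two terms containing $f(p)$. Schur's test then handles the third term. There is no decomposition into frequency regions.

The ingredients have a history. The bipolar coordinates behind Lemma \ref{Radial} are classical, and they give directly the density computed in \cite[Section 3.1]{GIT}. The lemma is a weak form of the known formula for $\Q$ on radial functions; see \cite{EV}, and \cite{ST} for convex $\Omega$. Reducing to radial functions by an average over rotations is the method of Alonso and Carneiro \cite{AC} for the Boltzmann gain operator. The exchange of pre- and post-collisional variables is standard and also appears in \cite{AL}. Adding a multiple of $f$ to both sides to obtain positivity is a familiar device of Boltzmann theory, cf.\ \cite{Ark}. Our contribution is the way these are combined, together with the analysis of continuity. No result from these papers is used in the proofs.

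\section{Main results}

As in \cite{GIT}, the Dirac masses in \eqref{Q} are understood through the coarea formula. Fix $p$, put $p_3=p+p_1-p_2$, and regard $H=\omega+\omega_1-\omega_2-\omega_3$ as a function of $(p_1,p_2)\in\R^6$. Then
\[
d\mu_p:=\delta(H)\,dp_1\,dp_2
\]
is the surface measure on $\{H=0\}$ divided by $|\nabla H|$. We discard the configurations in which $p_1=0$ or $p_2,p_3$ are linearly dependent. They form a set of codimension two, which has no surface measure. Elsewhere $H$ is $C^1$ and $\nabla_{p_2}H\ne0$. As usual, $\delta(H)$ may be evaluated in any $C^1$ coordinates, by solving $H=0$ for any variable in which $H$ has nonzero derivative.

Since $\mu_p$ is symmetric in $p_2$ and $p_3$, the Cauchy problem reads
\begin{equation}\label{IVP}
\partial_tf=\Q[f]=\T_1(f,f,f)+\T_2(f,f,f)-2\T_3(f,f,f),\qquad f(0)=f_0,
\end{equation}
with
\begin{align*}
\T_1(f,g,h)(p)&:=\int f(p_1)g(p_2)h(p_3)\,d\mu_p,\\
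\T_2(f,g,h)(p)&:=f(p)\int g(p_2)h(p_3)\,d\mu_p,\\
\T_3(f,g,h)(p)&:=f(p)\int g(p_1)h(p_2)\,d\mu_p.
\end{align*}

Let $\jb{p}=(1+|p|^2)^{1/2}$, and let $L^r_s$ be the space with norm $\|\jb{p}^sf\|_{L^r}$. Following \cite{GIT}, the elements of $L^\infty_s$ are required to be continuous on $\R^3$. We write $\dot L^\infty_s$ for the space, with the same norm, of continuous functions on $\R^3\setminus\{0\}$. Implicit constants depend only on $c_1$ and the exponents of the spaces.

We call \eqref{IVP} \emph{locally well-posed in $X$} if for every $R>0$ there is $T\gtrsim R^{-2}$ with the following properties.
\begin{enumerate}
\item[(i)] Each $f_0\in X$ with $\|f_0\|_X\le R$ gives rise to exactly one solution $f\in C^1([0,T]:X)$. It satisfies $\|f(t)\|_X\le2R$ on $[0,T]$, and $f_0\mapsto f$ is Lipschitz from this ball of $X$ to $C^1([0,T]:X)$.
\item[(ii)] If $f_0\ge0$, then $f(t)\ge0$ on $[0,T]$.
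\end{enumerate}

\begin{theorem}\label{Main1}
Let $\omega$ satisfy Assumption \ref{A} and let $s>2$. Then \eqref{IVP} is locally well-posed in $\dot L^\infty_s$. If $|Z|=0$, it is also locally well-posed in $L^\infty_s$.
\end{theorem}

\begin{theorem}\label{Main2}
Let $\omega(p)=|p|^2$ and $s>1/2$. Then \eqref{IVP} is locally well-posed in $L^2_s$.
\end{theorem}

Both theorems come from the following two estimates for the space $X$:
\begin{gather}
\sup_{p\in\R^3}\int|g(p_i)h(p_j)|\,d\mu_p\lesssim\|g\|_X\|h\|_X,\qquad i,j\in\{1,2,3\},\ i\ne j,\label{Pair}\\
\|\T_m(f,g,h)\|_X\lesssim\|f\|_X\|g\|_X\|h\|_X,\qquad m\in\{1,2,3\}.\label{Tri}
\end{gather}

\begin{proposition}\label{PropInf}
Let $\omega$ satisfy Assumption \ref{A} and let $s>2$. Take $X=\dot L^\infty_s$, or take $X=L^\infty_s$ and assume $|Z|=0$. Then each $\T_m$ maps $X^3$ to $X$, and \eqref{Pair} and \eqref{Tri} hold.
\end{proposition}

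\begin{proposition}\label{PropL2}
If $\omega(p)=|p|^2$ and $s>1/2$, then \eqref{Pair} and \eqref{Tri} hold for $X=L^2_s$.
\end{proposition}

\begin{remark}
Theorem \ref{Main2} is \cite[Theorem 2.2]{GIT}. Theorem 2.1 of \cite{GIT} is stated in $L^\infty_s$ with no condition on $Z$, but the continuity of $\Q[f]$ is not examined there. Proposition \ref{Necessary} shows that this statement is false whenever $|Z|>0$, a case which the hypotheses of \cite{GIT} allow. Theorem \ref{Main1} therefore proves it for every dispersion relation for which it is true. For the others, only continuity at the point $p=0$ is lost.
\end{remark}

\section{Proof of Proposition \ref{PropInf}: the $L^\infty_s$ bounds}

\subsection{The radial inequality}

\begin{lemma}\label{Radial}
For all $p\in\R^3$, all $i\ne j$ in $\{1,2,3\}$, and all Borel functions $\varphi,\psi\ge0$,
\[
\int\varphi(|p_i|)\,\psi(|p_j|)\,d\mu_p\le\frac{8\pi^2}{c_1}\int_0^\infty\varphi(a)\,a\,da\int_0^\infty\psi(a)\,a\,da .
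\]
\end{lemma}

\begin{proof}
\underline{Step 1: the moduli as coordinates.} Write $a_l=|p_l|$, $p_1=a_1e$ with $e\in\Sp$, and $\rho=p+p_1=p_2+p_3$. Let $(z,\ell,\theta)$ be the height, radius and angle of $p_2$ in cylindrical coordinates about the axis $\R\rho$. Then
\[
a_2^2=z^2+\ell^2,\qquad a_3^2=(z-|\rho|)^2+\ell^2,\qquad\frac{\partial(a_2^2,a_3^2)}{\partial(z,\ell^2)}=2|\rho|.
\]
Hence $dp_2=\frac12\,dz\,d(\ell^2)\,d\theta=|\rho|^{-1}a_2a_3\,da_2\,da_3\,d\theta$. Since $dp_1=a_1^2\,da_1\,de$, we obtain
\begin{equation}\label{Measure}
d\mu_p=\delta\big(\omega(p)+\Omega(a_1)-\Omega(a_2)-\Omega(a_3)\big)\,a_1a_2a_3\,da_1\,da_2\,da_3\ \frac{a_1}{|\rho|}\,de\,d\theta
\end{equation}
on the domain
\begin{equation}\label{Triangle}
|a_2-a_3|<|\rho|<a_2+a_3 .
\end{equation}

\underline{Step 2: integration.} Let $k$ be the index other than $i,j$. Given $a_i$ and $a_j$, the argument of $\delta$ vanishes for at most one $a_k>0$, and this value does not depend on $(e,\theta)$. Integrating $a_k\,\delta(\cdots)\,da_k$ thus yields at most $a_k/\Omega'(a_k)\le1/c_1$. Now drop the constraint \eqref{Triangle}. The angle $\theta$ contributes $2\pi$, and Newton's formula for the potential of a sphere gives
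\begin{equation}\label{Newton}
\int_{\Sp}\frac{a_1\,de}{|p+a_1e|}=\frac{4\pi a_1}{\max(a_1,|p|)}\le4\pi .
\end{equation}
What remains is the integral of $\varphi(a_i)\psi(a_j)\,a_ia_j\,da_i\,da_j$.
\end{proof}

\subsection{Boundedness of $\T_1$, $\T_2$, $\T_3$}

Take $\varphi(a)=\psi(a)=\jb{a}^{-s}$ in Lemma \ref{Radial}. Since $\int_0^\infty\jb{a}^{-s}a\,da=1/(s-2)$, we get \eqref{Pair}. The bound \eqref{Tri} for $\T_2$ and $\T_3$ is then immediate.

For $\T_1$, the relation $p=p_2+p_3-p_1$ gives $\jb{p}\le3\max_k\jb{p_k}$. Therefore
\begin{equation}\label{Weight}
\jb{p}^s|\T_1(g_1,g_2,g_3)(p)|\le3^s\sum_{k=1}^3\int\jb{p_k}^s|g_k(p_k)|\;|g_i(p_i)g_j(p_j)|\,d\mu_p,
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. Bounding $\jb{p_k}^s|g_k(p_k)|$ by $\|g_k\|_X$ and using \eqref{Pair} proves \eqref{Tri}.

\subsection{Continuity}\label{Cont}

It remains to show that $\T_m(f,g,h)$ is continuous at each $\bar p\ne0$, and at $\bar p=0$ when $X=L^\infty_s$ and $|Z|=0$.

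\underline{Step 1: reduction to fixed moduli.} Let $2<s'<s$. Continuous cutoffs of $f,g,h$ to large balls converge to $f,g,h$ in the norm of $\dot L^\infty_{s'}$. By the bounds just proved, with $s'$ in place of $s$, the corresponding functions $\T_m$ converge uniformly. So we may assume that $f,g,h$ have bounded support.

We must then show that $I(p)=\int\Phi\,d\mu_p$ is continuous at $\bar p$. Here $\Phi(p_1,p_2,p_3)$ is bounded, is continuous where no $p_l$ vanishes, and is zero unless two of the $p_l$ lie in a fixed ball. For $p$ near $\bar p$, all three then lie in a fixed larger ball. Solving for $a_1$ in \eqref{Measure}, we find
\begin{equation}\label{J}
I(p)=\iint J_p\;a_2a_3\,da_2\,da_3,\qquad
J_p=\frac{a_1}{\Omega'(a_1)}\int_{\Sp}\mathbf 1_{\eqref{Triangle}}\,\frac{a_1}{|\rho|}\int_0^{2\pi}\Phi\,d\theta\,de .
\end{equation}
In this formula $a_1>0$ is determined by $\Omega(a_1)=\Omega(a_2)+\Omega(a_3)-\omega(p)$, and $J_p=0$ if the right side is not positive. By \eqref{Newton}, $J_p$ is bounded. By dominated convergence, it suffices to prove that $p\mapsto J_p$ is continuous at $\bar p$ for almost every $(a_2,a_3)$.

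\underline{Step 2: continuity of $J_p$.} Exclude the null set of $(a_2,a_3)$ where $\Omega(a_2)+\Omega(a_3)$ equals $\omega(\bar p)$ or $2\omega(\bar p)$. Then either $J_p=0$ near $\bar p$, or $a_1$ is continuous near $\bar p$ and its value at $\bar p$ is neither $0$ nor $|\bar p|$. In the latter case $a_1/|\rho|$ is bounded for $p$ near $\bar p$, uniformly in $e$. Moreover, the integrand of the $de$ integral is continuous in $p$ at $\bar p$ unless
\[
|\bar p+a_1e|=|a_2\pm a_3| .
\]
If $\bar p\ne0$, this confines $e$ to at most two circles. If $\bar p=0$, then $a_1>\max(a_2,a_3)$, so it forces $a_1=a_2+a_3$, that is, $(a_2,a_3)\in Z$. Dominated convergence in $e$ completes the proof. \qed

\section{Proof of Proposition \ref{PropL2}: the $L^2_s$ bounds}

Let $\omega(p)=|p|^2$. In the variables $x=p_2-p$ and $y=p_3-p$, we have
\begin{equation}\label{Rect}
(p_1,p_2,p_3)=(p+x+y,\ p+x,\ p+y),\qquad d\mu_p=\delta(2x\cdot y)\,dx\,dy .
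\end{equation}
Thus $\mu_p$ is the translate of $\mu_0$ by $(p,p,p)$, and $\mu_0$ is invariant under simultaneous rotation of the three points.

\subsection{The operators $\T_2$ and $\T_3$}

Fix $p$. For a Borel function $g$, let
\[
g^*(a):=\Big(\frac1{4\pi}\int_{\Sp}|g(p+ae)|^2\,de\Big)^{1/2}.
\]
Let $dO$ be the Haar probability measure on $SO(3)$. We use the two invariances, then the Cauchy--Schwarz inequality in $O$, and then Lemma \ref{Radial} at the origin with $c_1=2$:
\begin{align*}
\int|g(p_i)h(p_j)|\,d\mu_p
&=\iint|g(p+Oq_i)\,h(p+Oq_j)|\,dO\,d\mu_0(q_1,q_2,q_3)\\
&\le\int g^*(|q_i|)\,h^*(|q_j|)\,d\mu_0\\
&\le4\pi^2\int_0^\infty g^*(a)\,a\,da\int_0^\infty h^*(a)\,a\,da .
\end{align*}
Since $|a-|p||\le|p+ae|$ and $2s>1$,
\[
\Big(\int_0^\infty g^*(a)\,a\,da\Big)^2\le\int_\R\frac{da}{\jb{a-|p|}^{2s}}\int_0^\infty\jb{a-|p|}^{2s}g^*(a)^2a^2\,da\lesssim\|g\|_{L^2_s}^2,
\]
uniformly in $p$. This proves \eqref{Pair}, and with it \eqref{Tri} for $\T_2$ and $\T_3$.

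Taking $h>0$ in \eqref{Pair} also shows that if $g=0$ almost everywhere, then $g(p_i)=0$ $\mu_p$-almost everywhere. So the operators $\T_m$ are well defined on equivalence classes.

\subsection{The operator $\T_1$}\label{Schur}

By \eqref{Rect}, the measure $d\mu_p\,dp$ is invariant under the maps sending $(p,x,y)$ to
\[
(p+x+y,-x,-y),\qquad(p+x,-x,y),\qquad(p+y,x,-y).
\]
The $k$-th of these maps exchanges $p$ with $p_k$, and exchanges the other two points $p_i,p_j$.

Let $S(p)$ be the $k$-th integral in \eqref{Weight}, and put $G=\jb{\cdot}^s|g_k|$. Let $M\lesssim\|g_i\|_{L^2_s}\|g_j\|_{L^2_s}$ be the bound that \eqref{Pair} provides for $g_i,g_j$. The Cauchy--Schwarz inequality and the above symmetry give
\begin{align*}
\int S(p)^2\,dp&\le M\iint G(p_k)^2\,|g_i(p_i)g_j(p_j)|\,d\mu_p\,dp\\
&=M\int G(p)^2\int|g_i(p_j)g_j(p_i)|\,d\mu_p\,dp\ \le\ M^2\|g_k\|_{L^2_s}^2 .
\end{align*}
Summing over $k$ proves \eqref{Tri} for $\T_1$. \qed

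\section{Proof of Theorems \ref{Main1} and \ref{Main2}}

Let $X$ be any of the spaces in the two theorems, and let $B=\{f\in X:\|f\|_X\le2R\}$. By \eqref{Tri}, and by \eqref{Pair} applied to $\T_3$, there is a constant $K$ such that $\lambda=KR^2$ satisfies
\begin{align}
\|\Q[f]-\Q[g]\|_X&\le\lambda\|f-g\|_X&&\text{for }f,g\in B,\label{Lip}\\
\Q[f]+\lambda f&\ge0&&\text{for }f\in B,\ f\ge0.\label{Pos}
\end{align}
Set $T=1/(4\lambda)$. On $C([0,T]:B)$, with the supremum norm $\|\cdot\|$, define
\[
\Gamma f(t):=e^{-\lambda t}f_0+\int_0^te^{-\lambda(t-\tau)}\big(\Q[f(\tau)]+\lambda f(\tau)\big)\,d\tau .
\]

(i) By \eqref{Lip}, $\|\Gamma f-\Gamma g\|\le\frac12\|f-g\|$. Taking $g=0$ gives $\|\Gamma f\|\le R+R$. So $\Gamma$ is a contraction of $C([0,T]:B)$. Its fixed point belongs to $C^1([0,T]:X)$ and solves \eqref{IVP}. Uniqueness in all of $C^1([0,T]:X)$ follows from Gronwall's lemma, because $\Q$ is Lipschitz on bounded sets. If $f,g$ are the solutions with data $f_0,g_0$, then
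\[
\|f-g\|\le\|f_0-g_0\|_X+\tfrac12\|f-g\|,\qquad\|\partial_tf-\partial_tg\|\le\lambda\|f-g\|,
\]
which gives the Lipschitz dependence.

(ii) If $f_0\ge0$, then by \eqref{Pos} the map $\Gamma$ preserves the closed set of non-negative functions in $C([0,T]:B)$. The fixed point therefore lies in this set. \qed

\section{Further results}

Nothing in this section is needed for the two theorems.

\subsection{The condition on $Z$ is necessary}

\begin{proposition}\label{Necessary}
Let $\omega$ satisfy Assumption \ref{A}, with $|Z|>0$, and let $s>2$. Let $f_0\in L^\infty_s$ vanish at the origin and be positive elsewhere. Then $\Q[f_0]$ is discontinuous at the origin. Consequently \eqref{IVP} has no solution in $C^1([0,T]:L^\infty_s)$ for any $T>0$.
\end{proposition}

\begin{proof}
By \eqref{Pair}, the terms $\T_2$ and $\T_3$ are $O(f_0(p))$, so they are continuous at $0$. The term $\T_1$ is given by \eqref{J} with $\Phi=f_0(p_1)f_0(p_2)f_0(p_3)$. Fix $n\in\Sp$, take $p=\varepsilon n$, and let $\varepsilon\downarrow0$. If $(a_2,a_3)\notin Z$, then $J_p\to J_0$ by Step 2 of Section \ref{Cont}.

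If $(a_2,a_3)\in Z$, then $J_0=0$, and $a_1$ increases to $b:=a_2+a_3$. For $e\cdot n<0$ and small $\varepsilon$, we have $|a_2-a_3|<|\rho|<a_1<b$, so \eqref{Triangle} holds. Also $(p_1,p_2,p_3)\to(be,a_2e,a_3e)$, uniformly in $\theta$. By Fatou's lemma,
\begin{equation}\label{Jump}
\liminf_{\varepsilon\downarrow0}J_{\varepsilon n}\ge\frac{2\pi b}{\Omega'(b)}\int_{e\cdot n<0}f_0(be)f_0(a_2e)f_0(a_3e)\,de>0 .
\end{equation}
A second application of Fatou's lemma gives $\liminf I(\varepsilon n)>I(0)$. Finally, a solution in $C^1([0,T]:L^\infty_s)$ would make $\Q[f_0]=\partial_tf(0)$ continuous.
\end{proof}

\begin{remark}
Take a smooth $\Omega$ with $\Omega'>0$ on $(0,\infty)$, equal to $a^2$ for small and for large $a$, and equal to $a$ on $[1,4]$. It satisfies all the hypotheses of \cite{GIT}, and $Z\supset[1,2]^2$.

In this example, redefining $\mu_0$ does not remove the discontinuity. Indeed, on $Z$ we have $a_1=b-O(\varepsilon^2)$, so \eqref{Triangle} fails for $e\cdot n>0$ and small $\varepsilon$. Hence $J_{\varepsilon n}$ converges to the integral expression in \eqref{Jump}. Now let $f_0\geq0$ be continuous, compactly supported in $\{p\cdot n<0\}$, and positive on $\{-an:1\le a\le4\}$. By dominated convergence, $\Q[f_0](\varepsilon n)$ and $\Q[f_0](-\varepsilon n)$ have different limits.
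\end{remark}

\subsection{Other Lebesgue exponents}

Let $\omega(p)=|p|^2$, $2\le r<\infty$ and $s>2-3/r$. As observed in \cite{AL}, H\"older's inequality embeds $L^r_s$ in $L^2_\sigma$ for some $\sigma>1/2$. So \eqref{Pair} holds for $X=L^r_s$. Replacing Cauchy--Schwarz by H\"older in Section \ref{Schur} gives $\int S^r\,dp\le M^r\|g_k\|_{L^r_s}^r$, and \eqref{Tri} follows. Thus \eqref{IVP} is locally well-posed in $L^r_s$, which recovers the theorem of Ampatzoglou and L\'eger for these exponents.

\subsection{Gain of decay}

Let $s>2$ and $0\le\gamma<\min(s-2,1)$. In the proof of Lemma \ref{Radial}, put $b=\max(a_i,a_j)$. Then $\min(a_1,|p|)\le b$. This is trivial if $1\in\{i,j\}$, and otherwise it follows from $H=0$. Distinguishing $|p|\le b$ from $|p|>b$, we see that the ratio in \eqref{Newton} satisfies
\[
\frac{a_1}{\max(a_1,|p|)}\le\frac{\jb{b}^\gamma}{\jb{p}^\gamma}\le\frac{\jb{a_i}^\gamma\jb{a_j}^\gamma}{\jb{p}^\gamma}.
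\]
Since $s-\gamma>2$, this gives $\int\jb{p_i}^{-s}\jb{p_j}^{-s}\,d\mu_p\lesssim\jb{p}^{-\gamma}$. Together with \eqref{Weight}, it shows that each $\T_m$ is bounded from $(\dot L^\infty_s)^3$ to $\dot L^\infty_{s+\gamma}$. This is the gain of decay in \cite[Proposition 2.3]{GIT}.

\begin{thebibliography}{99}

\bibitem{AC} R.~J. Alonso and E.~Carneiro, Estimates for the Boltzmann collision operator via radial symmetry and Fourier transform, \emph{Adv. Math.} 223 (2010), 511--528; arXiv:0812.3168.

\bibitem{AL2} I.~Ampatzoglou and T.~L\'eger, On the ill-posedness of kinetic wave equations, arXiv:2411.12868.

\bibitem{AL} I.~Ampatzoglou and T.~L\'eger, On the optimal local well-posedness of the wave kinetic equation in $L^r$, arXiv:2511.15587.

\bibitem{Ark} L.~Arkeryd, On the Boltzmann equation, \emph{Arch. Rational Mech. Anal.} 45 (1972), 1--34.

\bibitem{DH} Y.~Deng and Z.~Hani, Full derivation of the wave kinetic equation, \emph{Invent. Math.} 233 (2023), 543--724.

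\bibitem{EV} M.~Escobedo and J.~J.~L. Vel\'azquez, On the theory of weak turbulence for the nonlinear Schr\"odinger equation, \emph{Mem. Amer. Math. Soc.} 238 (2015), no.~1124.

\bibitem{GIT} P.~Germain, A.~D. Ionescu and M.-B. Tran, Optimal local well-posedness theory for the kinetic wave equation, \emph{J. Funct. Anal.} 279 (2020), 108570. Statements and numbering are quoted from the preprint arXiv:1711.05587.

\bibitem{Naz} S.~Nazarenko, \emph{Wave Turbulence}, Lecture Notes in Physics 825, Springer, 2011.

\bibitem{ST} G.~Staffilani and M.-B. Tran, On the energy transfer towards large values of wavenumbers for solutions of 4-wave kinetic equations, arXiv:2407.18508.

\bibitem{ZLF} V.~E. Zakharov, V.~S. L'vov and G.~Falkovich, \emph{Kolmogorov Spectra of Turbulence I: Wave Turbulence}, Springer, 1992.

\bibitem{Zhu} X.~Zhu, Sharp decay thresholds in weighted $L^\infty$ for wave kinetic equations with power-law dispersion, arXiv:2607.14892.

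\end{thebibliography}

\end{document}
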